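# Exact Halo Independent Information from Dark Matter Electron Scattering in Two Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dark-matter-electron scattering the halo is convolved with the target response, so halo-independent analyses have relied on numerical fits of the velocity distribution. We show that the halo can be eliminated exactly: the spectrum in one target predicts the spectrum in another through a bounded linear map. If the ratio of the two responses is strictly monotonic in momentum, two spectra determine the dark matter mass, the mediator mass and the speed distribution above threshold. This includes light mediators. For a given mediator we construct a confidence interval that covers the mass for every halo. With $N$ events in energy bins of width $\Delta$, its relative width is $O(N^{-1/2}+\Delta^{5/2})$, and neither exponent can be improved. We verify the monotonicity condition analytically for any two distinct Coulomb targets and all dark matter masses above the electron mass.

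## 1 Introduction

A signal in a direct detection experiment would raise two immediate questions: how heavy is the dark matter (DM) particle, and how does it couple? The answers are entangled with the local DM velocity distribution, which has not been measured. This is as true of searches for sub-GeV DM scattering off electrons as it is of searches for nuclear recoils.

For nuclear recoils the problem has an analytic solution. The spectrum is a known function of energy times the halo integral $\eta(v_{\min})$, so one experiment can be mapped onto another [1]. A single target carries no halo-independent information on the mass [2]. Two targets do, and the mass can be found by matching moments [3] or reweighted event distributions [4].

For electron recoils each energy receives contributions from a range of $v_{\min}$. Chen, Gelmini and Takhistov derived the corresponding response functions [5], and the method has recently been applied to quantum sensors [6]. Bernreuther et al. [7] fitted a 100-step halo function to mock silicon and germanium data. For a heavy mediator their joint fit recovered the mass. For a light mediator it gave no upper limit at any exposure, and a lighter particle with a heavy mediator could imitate the signal. These fits do not establish which degeneracies are intrinsic and which come from binning. Binned fits also have flat directions, which can invalidate the usual $\chi^2$ thresholds [8].

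In this work we replace the fit by an identity. Schematically, the spectra in targets $A$ and $B$ obey

$$
r_B(E)=Q_*(E)\,r_A(E)+\int_E dK\,\ell(E,K)\,r_A(K),
$$

where $Q_*$ and $\ell$ do not depend on the halo. The mediator also cancels from $Q_*$. To our knowledge this relation, and the results on identifiability and precision that follow from it, are new. All results are analytic, and we analyze no real or simulated data.

In section 2 we derive the map and turn it into a finite-sample test. In section 3 we find what one and two targets can determine, and how the precision depends on exposure and binning. In section 4 we apply the results to solvable targets. We conclude in section 5. The longer derivations are in the appendices.

## 2 Formalism

In this section we write the rate as an Abel transform, eliminate the halo between two targets, and describe the statistical procedure.

### 2.1 The scattering rate in terms of kinetic energy

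Let $m$ be the DM mass and $E$ the deposited energy. The expected number of events per unit energy in target $T$ is [7, 9]

$$
r_T(E)=\int\frac{dq}{q}\,w_T(q,E)\,\frac{\tilde\eta(v_{\min})}{\mu_{\chi e}^2},\qquad v_{\min}=\frac{q}{2m}+\frac Eq .
\tag{2.1}
$$

Here $\tilde\eta=\rho_\chi\bar\sigma_e\eta/m$ and $w_T=W_TF_{\rm DM}^2$. The known response $W_T$ is $q^2|f_{\rm res}|^2/(8E)$ times the exposure and efficiency. As in [7], it is averaged over directions. A mediator of mass $m_V$ gives $F_{\rm DM}\propto1/(q^2+m_V^2)$.

We consider masses in $[m_-,m_+]$ and energies in a window $[E_0,E_1]$, with $E_0>0$. We assume that no DM particle has kinetic energy above $E_1$. For a bound halo this is guaranteed by $E_1\ge m_+v_{\max}^2/2$.

It is convenient to describe the halo by the kinetic energy $K=mv_{\min}^2/2$, and to define

$$
h(K)=\tilde\eta\big(\sqrt{2K/m}\big)/\mu_{\chi e}^2 .
$$

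This function is non-increasing, so $h(K)=\nu((K,E_1])$ for a positive measure $\nu$, a superposition of streams. Conversely, every such $\nu$ corresponds to some speed distribution and cross section. We denote the top of its support by $K_{\max}>E_0$.

Now set $q=q_*e^x$, with $q_*=\sqrt{2mE}$. Then $K=E\cosh^2x$, and

$$
r_T(E)=\int dx\,w_T(q_*e^x,E)\,h(E\cosh^2x)=\int_E^{E_1}dK\,\frac{a_T(E,K)\,h(K)}{\sqrt{K(K-E)}},
\tag{2.2}
$$

where

$$
a_T=\tfrac12\big[w_T(q_+,E)+w_T(q_-,E)\big],\qquad q_\pm=\sqrt{2m}\,\big(\sqrt K\pm\sqrt{K-E}\big).
$$

The two branches and their singular Jacobian were noted in [5]. A star will denote evaluation at $q_*$, as in $w_{T*}(E)=a_T(E,E)$.

Equivalently, $r_T(E)=\int k_T(E,K)\,\nu(dK)$. The spectrum of a single stream vanishes for $E>K$, and otherwise equals

$$
k_T(E,K)=\sqrt{K-E}\;b_T(E,K),\qquad
b_T=2\int_0^1du\,\frac{a_T(E,K')}{\sqrt{K'}}\bigg|_{K'=E+(K-E)u^2}.
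\tag{2.3}
$$

### 2.2 Halo-independent map between targets

In this subsection we need only that $w_A$ and $w_B$ are bounded and uniformly Lipschitz in $q$, and that $w_{A*}$ is bounded away from zero. No continuity in $E$ is required, so band structure and interpolated tables are allowed.

Define the target-independent function

$$
G(E)=\int_E^{E_1}\frac{dK\,h(K)}{\sqrt{K(K-E)}}
\tag{2.4}
$$

and the halo-independent kernel

$$
n_T(E,K)=\frac{\partial}{\partial K}\,\frac2\pi\int_0^{\pi/2}d\theta\;a_T\big(E,\,E+(K-E)\sin^2\theta\big).
\tag{2.5}
$$

We use the classical reduction of an Abel equation to one of the second kind [10]. At fixed $E$,

$$
\frac{a_T(E,K)}{\sqrt{K-E}}=\frac{w_{T*}(E)}{\sqrt{K-E}}+\int_E^K dK'\,\frac{n_T(E,K')}{\sqrt{K-K'}} .
\tag{2.6}
$$

To check this, apply $u\mapsto\pi^{-1}\int_E^Ku(K')(K-K')^{-1/2}dK'$ to both sides. The left side becomes the angular average in (2.5). The right side becomes $w_{T*}+\int_E^Kn_T\,dK'$, which is the same. Half-integration is injective, so (2.6) follows.

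Inserting (2.6) into (2.2) and exchanging the integrals gives

$$
r_T(E)=w_{T*}(E)\,G(E)+\int_E^{E_1}dK\,n_T(E,K)\,G(K).
\tag{2.7}
$$

The Lipschitz condition implies $|n_T|\le C(K-E)^{-1/2}$. The $j$th iterate of $n_A/w_{A*}$ is therefore bounded by $C^j(K-E)^{j/2-1}/\Gamma(j/2)$, for a new constant $C$. The Neumann series converges however large $n_A$ is, and $r_A$ determines $G$. Substituting this $G$ into (2.7) for target $B$ gives our first result.

**Result 1.** *Let $Q(q,E)=W_B/W_A$. For every halo,*

$$
r_B(E)=(\mathcal T_mr_A)(E)\equiv Q_*(E)\,r_A(E)+\int_E^{E_1}dK\,\ell(E,K)\,r_A(K),
\tag{2.8}
$$

*where $\ell$ is the unique solution of*

$$
\ell(E,K)\,w_{A*}(K)+\int_E^KdK'\,\ell(E,K')\,n_A(K',K)=n_B(E,K)-Q_*(E)\,n_A(E,K).
\tag{2.9}
$$

*The map $\mathcal T_m$ is bounded on integrable spectra. Given the mass and mediator, $r_A$ also fixes the halo above threshold, through the Abel inversion*

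$$
h(K)=-\frac{\sqrt K}{\pi}\frac{d}{dK}\int_K^{E_1}\frac{G(E)\,dE}{\sqrt{E-K}} .
\tag{2.10}
$$

Reconstructing the halo requires differentiating the data, but comparing two experiments does not.

From now on we assume that $W_A$, $W_B$ and $F_{\rm DM}$ are smooth and positive on the kinematically allowed region. This region excludes $q=0$, so a massless mediator qualifies. Since $a_T$ is even in $\sqrt{K-E}$, it is smooth in $(E,K,m)$ up to $K=E$ [11]. The same then holds for $b_T$, $n_T$ and the solution $\ell$ of (2.9).

Let a subscript $x$ denote $q\,\partial_q$ at $q=q_*$. Since $x^2\simeq(K-E)/E$, (2.5) gives $n_T(E,E)=(w_T)_{xx}/(4E)$. Using $w_B=Qw_A$ in (2.9), we find

$$
\ell(E,E)=\frac{Q_{xx}+2Q_x\,(\ln W_A+\ln F_{\rm DM}^2)_x}{4E}.
\tag{2.11}
$$

### 2.3 Statistics

For a weight function $\varphi$, define

$$
\psi_m(K)=Q_*(K)\,\varphi(K)+\int_{E_0}^KdE\,\varphi(E)\,\ell(E,K).
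\tag{2.12}
$$

By (2.8), $\int\varphi\,r_B=\int\psi_m\,r_A$ at the true mass, whatever the halo. Reweighting events to cancel the halo is the idea used for nuclei in [3, 4].

Each experiment records counts on a uniform grid of bins, of width at most $\Delta$, cut at the edges of the window. As in the mock analysis of [7], we take the bins to be sharp and neglect backgrounds. We replace $\varphi$ and $\psi_m$ by weights $\varphi^\Delta$ and $\psi^\Delta_m$ that are constant on the bins of $B$ and $A$, respectively. With $N$ observed events in total, the statistic is

$$
X(m)=\frac1N\Big[\sum_{i\in B}\varphi^\Delta(E_i)-\sum_{j\in A}\psi_m^\Delta(E_j)\Big].
$$

Given $N$, the events are independent and identically distributed. Rates are positive superpositions of streams, so at the true mass the mean of $X$ is bounded in magnitude by

$$
\beta=\sup_{m,K}\frac{\big|\int dE\,(\varphi^\Delta k_B-\psi_m^\Delta k_A)\big|}{\int dE\,(k_A+k_B)} .
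\tag{2.13}
$$

Let $H$ bound the magnitude of all the bin weights. Hoeffding's inequality [12] bounds the probability that $X$ differs from its mean by more than $\tau$ by $2e^{-N\tau^2/2H^2}$. We accept the masses for which

$$
|X(m)|\le\beta+H\sqrt{2\ln(2/\alpha)/N},
\tag{2.14}
$$

and accept all masses if $N=0$. The true mass is then accepted with probability at least $1-\alpha$. This holds for every halo, exposure and bin width.

## 3 Application to dark matter properties

We first ask what perfectly measured spectra determine, and then restore finite exposure and binning.

### 3.1 Flat directions with one target

We call a halo *regular* if $\nu$ has a density $f$ satisfying

$$
c\,(K_{\max}-K)^s\le f(K)\le C\,(K_{\max}-K)^s\quad\text{on }[E_0,K_{\max}]
\tag{3.1}
$$

for some $s\ge0$ and $c,C>0$. The Standard Halo Model is regular with $s=1$, since its Earth-frame speed distribution is positive and vanishes linearly at $v_{\rm esc}+v_E$. In appendix A we establish the following.

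**Result 2.** *If the true halo is regular, then for every $m'$ in an interval around $m$ there is a physical halo that gives exactly the same unbinned spectrum in target $A$.*

A second target is therefore needed even with perfect energy resolution.

### 3.2 Mass, mediator and velocity distribution from two targets

The second target must have a different momentum dependence. We assume, exchanging $A$ and $B$ if necessary, that

$$
\frac{\partial Q_*}{\partial\ln m}=\frac12\,Q_x\ge c_0>0
\tag{3.2}
$$

throughout the window and mass range. This condition involves only the materials. Since $E_0$ is an analysis threshold, it can always be met by narrowing the window and mass range around an endpoint at which $Q_x\ne0$.

The endpoint $K_{\max}$ is observable, as the energy at which the spectra terminate. By (2.2), the ratio $r_B/r_A$ is an average of $Q(q_*e^x,E)$ with the non-negative weight $w_Ah$. This weight is confined to $\cosh^2x\le K_{\max}/E$, which shrinks to $x=0$ at the endpoint. Hence

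$$
\lim_{E\to K_{\max}}\frac{r_B(E)}{r_A(E)}=Q\big(\sqrt{2mK_{\max}},\,K_{\max}\big).
\tag{3.3}
$$

Both the halo and the mediator have dropped out. By (3.2), this equation has only one solution for $m$.

With $m$ known, so is $Q_*(E)$. According to (2.8), the ratio below is an average of $\ell$ with weight $r_A$, so

$$
\lim_{E\to K_{\max}}\frac{r_B(E)-Q_*(E)\,r_A(E)}{\int_E^{K_{\max}}r_A\,dK}=\ell(K_{\max},K_{\max}).
\tag{3.4}
$$

Since $Q_x\neq0$, (2.11) now yields the logarithmic slope of the form factor at the endpoint,

$$
(\ln F_{\rm DM}^2)_x=-\frac{8mK_{\max}}{2mK_{\max}+m_V^2}.
$$

This is strictly monotonic in $m_V$. Finally, (2.10) gives the halo.

**Result 3.** *Under (3.2), two spectra determine $m$ for every halo and every smooth positive $F_{\rm DM}$, with neither known in advance. For a single mediator they also determine $m_V\in[0,\infty]$, and $\tilde\eta(v)$ for all $v>\sqrt{2E_0/m}$.*

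In particular, no change of mass or halo lets a heavy mediator reproduce the two unbinned spectra of a light one. Equation (3.3) is also useful when (3.2) fails. If $Q(q,K_{\max})$ is analytic and non-constant in $q$, it leaves only finitely many masses in $[m_-,m_+]$.

### 3.3 Limits on the dark matter mass

Few events lie near the endpoint, so (3.3) is a poor estimator. We instead use the test (2.14), with the mediator now specified. If it is unknown, the union of the accepted sets over $m_V$ retains its coverage.

We choose a weight that grows quickly enough for the local term in (2.12) to dominate, a variant of Bielecki's device for Volterra equations [13]:

$$
\varphi(E)=\Big(\frac{E-E_0}{E_1-E_0}\Big)^p .
$$

Let $\Lambda=(E_1-E_0)\max|\partial\ell/\partial\ln m|$, and take an integer $p\ge3$ with $p+1\ge2\Lambda/c_0$. Since $\int_{E_0}^K\varphi\,dE\le(E_1-E_0)\,\varphi(K)/(p+1)$, we have

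$$
\frac{\partial\psi_m}{\partial\ln m}\ge\Big(c_0-\frac{\Lambda}{p+1}\Big)\varphi\ge\frac{c_0}{2}\,\varphi .
\tag{3.5}
$$

The weight of every event in $A$ thus increases with the trial mass.

In appendix B we give a linear rule $u\mapsto u^\Delta$ for the bin weights. Its pointwise error is $O(\Delta)$, but its integrated errors largely cancel, leaving

$$
\beta\le C_1\Delta^{5/2}.
\tag{3.6}
$$

The rule commutes with $\partial/\partial\ln m$. Thus (3.5) gives

$$
-\frac{dX}{d\ln m}\ge\frac{c_0}{2}\,\bar\varphi-C_2\Delta,\qquad\bar\varphi=\frac1N\sum_{j\in A}\varphi^\Delta(E_j),
$$

where $\varphi^\Delta$ is here formed on the bins of $A$. If $\bar\varphi\ge4C_2\Delta/c_0$, the slope is at least $c_0\bar\varphi/4$. Combining this with (2.14) bounds the accepted range.

**Result 4.** *Assume (3.2). The accepted set contains the true mass with probability at least $1-\alpha$. Whenever $\bar\varphi\ge4C_2\Delta/c_0$, it is empty or an interval $[m_{\rm lo},m_{\rm hi}]$ with*

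$$
\ln\frac{m_{\rm hi}}{m_{\rm lo}}\le\frac{8}{c_0\,\bar\varphi}\left[H\sqrt{\frac{2\ln(2/\alpha)}{N}}+C_1\Delta^{5/2}\right].
\tag{3.7}
$$

*The constants $c_0$, $C_1$, $C_2$ and $H$ do not depend on the halo, $N$ or $\Delta$.*

The halo enters only through the measured number $\bar\varphi$. As $N\to\infty$ and $\Delta\to0$ it tends to $\int\varphi\,r_A/\int(r_A+r_B)>0$. Nothing in the argument distinguishes light from heavy mediators, apart from the values of the constants.

### 3.4 The limiting precision

We now show that both terms in (3.7) are necessary. Let $m$ lie inside the mass range, and write $\epsilon=|\ln(m'/m)|$.

The first follows from the standard two-point argument [14]. Keep $\nu$ fixed and change $m$ to $m'$. Since $b_T$ is smooth and positive, $\ln r_T$ changes by at most $C\epsilon$. With $\bar N$ expected events, the Kullback–Leibler divergence between the two Poisson processes is then $O(\epsilon^2\bar N)$. By Pinsker's inequality, any valid confidence set contains both masses with probability at least $1-2\alpha-O(\epsilon\sqrt{\bar N})$.

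The second comes from halo structure that hides inside the bins. Define

$$
\gamma(E)=\frac{dQ_*}{dE}+\ell(E,E).
\tag{3.8}
$$

Cut $[E_0,K_{\max}]$ at the bin edges of both experiments, and let $\delta$ be the width of the narrowest cell. In appendix C we prove the following.

**Result 5.** *Let the halo be regular, and let $\gamma\ne0$ on $[E_0,K_{\max}]$. There is a constant $c_3>0$, independent of the binning, with the following property for all sufficiently small $\Delta$. For every $m'$ with $\epsilon\le c_3\delta^{5/2}$, some physical halo gives exactly the same expected count in every bin of both experiments.*

Take common bins of width $\Delta$, with the first and last cells at least half that width. Then $\delta\ge\Delta/2$, and the upper and lower bounds match. The best halo-independent precision is

$$
\frac{|m'-m|}{m}\asymp N^{-1/2}+\Delta^{5/2}.
\tag{3.9}
$$

Exposure therefore stops helping at $N\sim\Delta^{-5}$. In this regime, halving the bin width lowers the floor by a factor of order $2^{5/2}$.

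## 4 Application to solvable targets

We illustrate the results with two families of responses that are known in closed form.

### 4.1 A light mediator near the optical limit

At small momentum $|f_{\rm res}|^2\propto q^2$, so for a light mediator $w_T$ tends to a function of $E$ alone. Consider the model that keeps the first correction,

$$
w_T=c_T(E)\,\big[1+\zeta_T(E)\,q^2\big].
$$

For $w=q^2$ one finds $a=2m(2K-E)$ and $n=2m$. With $g_T=r_T/c_T$, (2.7) becomes

$$
g_T=G+2m\,\zeta_T\Big[EG+\int_E^{E_1}G\,dK\Big].
$$

If $\zeta_A=\zeta_B=0$, the mass disappears from both spectra. If $\zeta_A\ne\zeta_B$, then at every energy below the endpoint

$$
G=\frac{\zeta_Bg_A-\zeta_Ag_B}{\zeta_B-\zeta_A},\qquad
m=\frac{g_B-g_A}{2(\zeta_B-\zeta_A)\big[EG+\int_E^{E_1}G\,dK\big]} .
\tag{4.1}
$$

In this model the mass is measured entirely through the different ways in which the two materials depart from the optical limit. A light mediator emphasizes small $q$, where that departure is weak.

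### 4.2 Coulomb targets

Consider a $1s$ electron with ionization energy $I=\kappa^2/2m_e$. Write $y=q^2$, $P=2m_eE$ and $k_e^2=P-\kappa^2$. Bethe's form factor [15] is, up to factors independent of $\kappa$ and $q$,

$$
|f_{\rm res}|^2\propto\frac{\kappa^6\,y\,(y+P/3)\,e^{-2\kappa\vartheta/k_e}}{D^3\,\big(1-e^{-2\pi\kappa/k_e}\big)},
\tag{4.2}
$$

where

$$
D=(y-P)^2+4\kappa^2y,\qquad\cot\vartheta=\frac{y-P+2\kappa^2}{2\kappa k_e},\qquad0<\vartheta<\pi .
$$

Since $\partial_y\vartheta=-2\kappa k_e/D$,

$$
\partial_y\ln|f_{\rm res}|^2=\frac1y+\frac1{y+P/3}-\frac{6(y-P)+8\kappa^2}{D}.
$$

The derivative of this expression with respect to $\kappa^2$ is $8(y-P)(2y+P)/D^2$. Integrate it from $\kappa_A^2$ to $\kappa_B^2$, and evaluate at $q_*$, where $y=\xi P$ with $\xi=m/m_e$. This gives

$$
\frac{\partial\ln Q_*}{\partial\ln m}=\frac{I_B-I_A}{E}\;\frac{8\,\xi\,(\xi-1)(2\xi+1)}{\prod_{T=A,B}\big[(\xi-1)^2+4\xi I_T/E\big]} .
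\tag{4.3}
$$

For $I_B>I_A$ this is positive whenever $m>m_e$. Results 3 and 4 therefore hold for any two distinct Coulomb targets, any window above both thresholds, any finite mass range above $m_e$, and any mediator mass. At large mass (4.3) falls as $16(I_B-I_A)/(\xi E)$, so the local sensitivity weakens but never vanishes.

The hypothesis of Result 5 can also be met. Take constant efficiencies and $E\gg I_B$, at fixed $\xi>1$. Expanding (4.2) gives

$$
\ln Q={\rm const}+\pi\big(\sqrt{I_B}-\sqrt{I_A}\big)/\sqrt E+O(I_B/E).
$$

The remainder is smooth in $y/P$ and $\sqrt{I_T/E}$, so it keeps its order under $q\partial_q$ and $E\partial_E$. Then (2.11) and (3.8) give

$$
\frac{E\gamma}{Q_*}=-\frac\pi2\,\frac{\sqrt{I_B}-\sqrt{I_A}}{\sqrt E}+O(I_B/E),
$$

which is nonzero for sufficiently large $E_0$. These targets thus realize the scaling (3.9).

## 5 Discussion and Conclusions

The rate for DM-electron scattering does not factorize, but the halo can still be removed from the comparison of two experiments. The map (2.8) plays the role that the map of [1] plays for nuclear recoils, and it requires no parametrization of the velocity distribution.

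The map separates the degeneracies of halo-independent fits into two kinds. The single-target degeneracy survives perfect energy resolution. Under condition (3.2) the two-target degeneracies do not, including the loss of mass information for a light mediator and the confusion between mediators. This is compatible with the findings of [7], whose light-mediator spectra populate only a few wide bins. Our results show that a light mediator is not in itself an obstruction, and they give the rate at which the allowed mass range closes as the bins shrink.

The results have several limitations. We have verified (3.2) for Coulomb targets, but not for tabulated silicon or germanium responses. Doing so requires only the ratio of two tables. We have not evaluated the constants in (3.7), which may be large for heavy DM or a light mediator. The $\Delta^{5/2}$ law is asymptotic and assumes responses that are smooth in energy, so it need not describe present electron-counting bins. The map (2.8) and the coverage of (2.14) do not depend on that smoothness. Backgrounds, charge-yield fluctuations and uncertainties in the response have been left out, and the window must contain the endpoint of the spectrum.

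If a signal is found, the most informative second target is one whose momentum dependence differs most from the first near $q=\sqrt{2mE}$. Equation (3.2) makes this criterion quantitative, and it can be evaluated before the detector is built.

## Appendix A: Changing the mass in one target

All operators here act on $[E_0,K_{\max}]$. Define $(\mathcal Ju)(E)=\int_E^{K_{\max}}\sqrt{K-E}\,u(K)\,dK$, and let

$$
V(E,K)=\frac2\pi\,\partial_E^2\int_E^KdE'\,\sqrt{\frac{K-E'}{E'-E}}\;\big[b_A(E',K)-b_A(K,K)\big].
$$

Substituting $E'=E+(K-E)u$ shows that the integral is $(K-E)^2$ times a smooth function of $(E,K,m)$. Hence $V$ is smooth. Moreover,

$$
k_A(E,K)=\sqrt{K-E}\;b_A(K,K)+\int_E^KdE'\,\sqrt{E'-E}\;V(E',K).
$$

This is checked by half-integrating in $E$, as for (2.6), using $\int_0^1\sqrt{u/(1-u)}\,du=\pi/2$. It follows that $r_A=\mathcal J\mathcal V_mf$, where

$$
(\mathcal V_mf)(K)=b_A(K,K)\,f(K)+\int_K^{K_{\max}}V(K,K')\,f(K')\,dK' .
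$$

Consider the norm $\|u\|=\sup|u(K)|/(K_{\max}-K)^s$. The weight is non-increasing, and $\mathcal V_m$ integrates only over larger energies. Therefore $\mathcal V_m$ and its Neumann-series inverse are bounded in this norm, uniformly in $m$, and $\|\mathcal V_m-\mathcal V_{m'}\|\le C\epsilon$.

At mass $m'$ the density

$$
f_{m'}=\mathcal V_{m'}^{-1}\mathcal V_mf=f+\mathcal V_{m'}^{-1}(\mathcal V_m-\mathcal V_{m'})f
\tag{A.1}
$$

reproduces $r_A$ exactly, and $\|f_{m'}-f\|\le C\epsilon$. By (3.1), $f_{m'}\ge f/2$ for small $\epsilon$. This proves Result 2.

## Appendix B: Bin weights

Let $u$ be $\varphi$, $\psi_m$ or $\partial\psi_m/\partial\ln m$. Each is $(E-E_0)^3$ times a smooth function. Extend $u$ by zero below $E_0$ and by its tangent line above $E_1$. Let $U$ solve $U''=u$, with $U=0$ below $E_0$.

For bins of width $\Delta$ centered at $E_j$, set

$$
\lambda_j=U(E_j)-\frac{\Delta^2}{8}\,u(E_j),\qquad u_j^\Delta=\frac{\lambda_{j+1}-2\lambda_j+\lambda_{j-1}}{\Delta^2},
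\tag{B.1}
$$

except that $\lambda_j=0$ when $E_j<E_0+3\Delta/2$. Then $u^\Delta=S''$, where $S(E)=\sum_j\lambda_jM((E-E_j)/\Delta)$ and $M$ is the centered quadratic B-spline. This is a standard quasi-interpolant [16].

The sums of $M(t-j)$ over $j$ with weights $1$, $j$ and $j^2$ equal $1$, $t$ and $t^2+1/4$. Thus the unmodified rule reproduces quadratics. The coefficients that were set to zero are $O(\Delta^5)$. Taylor's theorem and $|u'|\le C(E-E_0)^2$ then bound the error $e=U-S$:

$$
|e^{(i)}(E)|\le C\,\Delta^{3-i}\,(E-E_0+\Delta)^2,\qquad i=0,1,2 .
\tag{B.2}
$$

Also $e(E_0)=e'(E_0)=0$. The case $i=2$ gives the pointwise error $O(\Delta)$ used in section 3.3.

The error made for a stream at $K=E_0+z$ is $\int_{E_0}^Ke''k_T\,dE$. By (2.3),

$$
|\partial_E^ik_T|\le C(K-E)^{1/2-i},\qquad\int_{E_0}^Kk_T\,dE\ge c\,z^{3/2}.
$$

If $z\le\Delta$, the error is at most $C\Delta^3\int k_T\,dE$, directly from (B.2).

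If $z>\Delta$, split the integral at $K-\Delta$. The upper part is at most $Cz^2\Delta\cdot\Delta^{3/2}$. Two integrations by parts turn the lower part into

$$
\big[e'k_T-e\,\partial_Ek_T\big]_{E=K-\Delta}+\int_{E_0}^{K-\Delta}e\,\partial_E^2k_T\,dE .
$$

Each of these three terms is at most $Cz^2\Delta^{5/2}$.

Since $z\le E_1-E_0$, in both cases the error is at most $C\Delta^{5/2}\int k_T\,dE$. Result 1, applied to a stream, gives $\int\varphi k_B=\int\psi_mk_A$. Inserting these facts into (2.13) proves (3.6).

## Appendix C: Halos that are degenerate after binning

Write the cells as $J_i=[e_i,e_i+d_i]$, in increasing order, with $\delta\le d_i\le\Delta$. Let $Y_i=(K_{\max}-e_i)^{s+3/2}$. Constants here may depend on the bounds in (3.1) and on $\min|\gamma|$, but not on the cells or on $\epsilon$.

We add to $r_A$ a perturbation that is invisible in the bins of $A$ and repairs the bins of $B$. Choose a smooth $\chi_0$ supported in $[1/4,3/4]$, with $\int\chi_0\,du=0$ and $\int u\chi_0\,du=1$. Set

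$$
\chi=\sum_j\frac{z_j}{d_j}\,\chi_j,\qquad\chi_j(E)=\chi_0\Big(\frac{E-e_j}{d_j}\Big).
$$

At mass $m'$, the spectrum $r_A+\chi$ has the original counts in $A$. It also gives the original counts in $B$ if

$$
\int_{J_i}\mathcal T_{m'}\chi\,dE=\int_{J_i}(\mathcal T_m-\mathcal T_{m'})\,r_A\,dE\quad\text{for all }i .
\tag{C.1}
$$

**Solving for the perturbation.** By (2.3) and (3.1), $r_A\le C(K_{\max}-E)^{s+3/2}$. The right side of (C.1) is therefore at most $C\epsilon\,d_iY_i$ in magnitude.

The matrix $\mathcal A_{ij}=\int_{J_i}\mathcal T_{m'}\chi_j\,dE$ vanishes for $j<i$. For $j>i$ it is $O(d_id_j^2)$, because $\chi_j$ has zero mean and $\ell$ is smooth. On the diagonal,

$$
\mathcal A_{ii}=\int_{J_i}dK\,\chi_i(K)\Big[Q_*(K)+\int_{e_i}^K\ell(E,K)\,dE\Big]=d_i^2\,\big[\gamma(e_i)+O(\Delta+\epsilon)\big].
$$

For small $\Delta$ and $\epsilon$ this triangular system is solvable, and

$$
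|z_i|\le C\epsilon Y_i+C\sum_{j>i}d_j|z_j| .
$$

Since $Y_i$ is non-increasing, downward induction gives $|z_i|\le C\epsilon Y_i\prod_{j>i}(1+Cd_j)\le C'\epsilon Y_i$.

**Positivity of the halo.** The function

$$
g(K)=\frac2\pi\int_K^{K_{\max}}\frac{\chi''(E)\,dE}{\sqrt{E-K}}
\tag{C.2}
$$

satisfies $\mathcal Jg=\chi$. If the support of $\chi_j$ extends above $K$, then $K_{\max}-e_j\le4(K_{\max}-K)$. Hence for $E\ge K$,

$$
|\chi^{(i)}(E)|\le C\epsilon\,\delta^{-1-i}\,(K_{\max}-K)^{s+3/2},\qquad i=1,2 .
$$

Split (C.2) at $K+\delta$. Bound the lower part directly, and integrate the upper part once by parts. Both are at most $C\epsilon\,\delta^{-5/2}(K_{\max}-K)^{s+3/2}$, so $\|g\|\le C\epsilon\,\delta^{-5/2}$.

By appendix A, the density

$$
\tilde f=f_{m'}+\mathcal V_{m'}^{-1}g
$$

produces the spectrum $r_A+\chi$ at mass $m'$. By Result 1 and (C.1), it reproduces every bin of both experiments. Finally,

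$$
\tilde f(K)\ge\tfrac12f(K)-C\epsilon\,\delta^{-5/2}(K_{\max}-K)^s .
$$

By (3.1) this is non-negative when $\epsilon\le c_3\delta^{5/2}$, for a sufficiently small $c_3$. This proves Result 5.
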